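\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dets}{\mathrm{det}^*}
\newcommand{\adjs}{\mathrm{adj}^*}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\var}{var}
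\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp conditions for the conditional small ball property]{Sharp conditions for the conditional small ball property of L\'evy-driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a c\`adl\`ag multivariate L\'evy-driven moving average to have the conditional small ball property. If the driver itself has the property, then the moving average inherits it exactly when the kernel has a convolution minor of full order that does not vanish near zero and, in the directions of the jumps, is continuous away from zero. This removes the finite variation hypothesis from a theorem of Pakkanen, Sottinen and Yazigi and supplies its converse. For kernels of finite $2$-variation the small jumps hypothesis can be relaxed as well, and we show that the exponent $2$ is optimal. We also characterize conditional full support in the Skorohod space.
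\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a two-sided L\'evy process in $\R^m$, and let $\Phi$ and $\Psi$ be deterministic functions with values in the $d\times m$ matrices. This paper is about the moving average
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\big(\Phi(t-u)-\Psi(-u)\big)\,\ud L_u,\qquad t\geqslant0 .
\end{equation}
We ask when $X$ has the \emph{conditional small ball property} (CSBP): whatever the past, the future increments of $X$ stay uniformly close to any prescribed continuous path with positive probability. For continuous processes this is the \emph{conditional full support} (CFS) condition of Guasoni, R\'asonyi and Schachermayer \cite{GRS}.

Cherny \cite{Cherny} established CFS for univariate Brownian moving averages. The closest earlier work, and to our knowledge the strongest on this question, is that of Pakkanen, Sottinen and Yazigi \cite{PSY}. For $m=d$, they assume that the convolution determinant of $\Phi$ does not vanish near zero and that the contribution of the past to the increments of $X$ is continuous. They prove the CSBP when $L$ is a non-degenerate Brownian motion \cite[Theorem 2.7]{PSY}. They also prove it when $L$ has no Gaussian part, $\Phi$ has finite variation, and $L$ has arbitrarily small jumps in sufficiently many directions \cite[Theorem 2.9]{PSY}. They conjecture that finite variation can be weakened to boundedness \cite[Remark 2.10(i)]{PSY}, and leave full support in the Skorohod space open \cite[Remark 2.4(ii)]{PSY}.

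Our main result, Theorem \ref{main}, proves this conjecture for an arbitrary L\'evy triplet and turns the sufficient conditions into a characterization. It also shows that small jumps are often unnecessary. When $\Phi(0)=0$, large jumps in opposite directions can nearly cancel, and this is enough if $\Phi$ has finite $2$-variation. Theorem \ref{sharp} shows that finite $p$-variation is not enough for any $p>2$. Theorem \ref{dual} gives a criterion for kernels of finite variation that also covers one-sided drivers. Corollary \ref{skorohod} answers the question about the Skorohod space.

The starting point is a support theorem, Theorem \ref{support}, which reduces the CSBP to a deterministic approximation problem for every kernel and driver. It is the analogue of results of Simon \cite{Simon} for L\'evy processes and of Kulik \cite{Kulik} for stochastic differential equations. Its proof combines Kulik's change of intensity with the It\^o--Nisio theorem of Basse-O'Connor and Rosi\'nski \cite{BR}. The deterministic problem concerns approximation by sums of shifts with integer coefficients, a subject surveyed in \cite{BS}. To reach the endpoint $p=2$, we use the balancing method with which Guo, Fang and Lu \cite{GFL} proved the Koml\'os conjecture, in the form due to Karingula and Lovett \cite{KL}.

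Section \ref{results} states the results, Section \ref{apps} gives applications and examples, and Section \ref{proofs} contains the proofs. Appendix \ref{app} proves the rounding lemma behind the case $p=2$.

\section{Preliminaries and main results}\label{results}

\subsection{Notation and conventions}

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|f\|_T=\sup_{0\leqslant t\leqslant T}|f(t)|$. The space $C_T$ consists of the continuous $f:[0,T]\to\R^d$ with $f(0)=0$. The space $D_T$ consists of the c\`adl\`ag ones with $f(0)=0$ and $f(T-)=f(T)$, and carries the Skorohod $J_1$ topology. Convergence in $D_T$ to a continuous limit is uniform. The set $\cone J$ consists of the finite non-negative combinations of points of $J$, with $\cone\varnothing=\{0\}$.

The $p$-variation of $f$ on $I$ is $\var_p(f;I)=\sup(\sum_i|f(t_i)-f(t_{i-1})|^p)^{1/p}$. If $f$ is continuous and has finite $p$-variation, then $(s,t)\mapsto\var_p(f;[s,t])^p$ is superadditive and continuous \cite[Proposition 5.8]{FV}.

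Functions on $\R_+$ are extended by zero, and the support of a function is its essential support. For a square matrix $\Theta$ of locally integrable functions, $\dets\Theta$ and $\adjs\Theta$ are the determinant and adjugate computed with convolution as the product. In dimension one, $\adjs\Theta$ is the Dirac mass at zero. Laplace expansion remains valid, and $\adjs\Theta*\Theta=\Theta*\adjs\Theta=(\dets\Theta)I$; see \cite[Appendix A]{PSY}. We use Titchmarsh's theorem \cite{Titchmarsh} in this form: if $f,g\in L^1_{\rm loc}(\R_+)$, $0\in\supp f$ and $f*g=0$ a.e.\ on $[0,T]$, then $g=0$ a.e.\ on $[0,T]$.

\subsection{L\'evy-driven moving average processes}

Let $L$ have triplet $(b,\mathfrak S,\Lambda)$, with truncation at $|x|\leqslant1$. Let $(\mathscr F_t)$ be the completed filtration generated by the increments of $L$. Throughout, $\Phi$ and $\Psi$ vanish on $(-\infty,0)$, $\Phi$ is locally integrable, the integrals \eqref{X} exist in the sense of \cite{RR}, and $X$ has a c\`adl\`ag modification. The last requirement is part of the definition of the CSBP. We split
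\[
X_t-X_0=A_t+Y_t,\qquad Y_t=\int_0^t\Phi(t-u)\,\ud L_u ,
\]
so that $A$ is $\mathscr F_0$-measurable and $Y$ is independent of $\mathscr F_0$.

Define the subspaces
\[
\V=\operatorname{span}\supp\Lambda,\qquad
\HH=\Big\{y:\int_{|x|\leqslant1}|\langle y,x\rangle|\,\Lambda(\ud x)<\infty\Big\},\qquad
\U=\ran\mathfrak S+\HH^\perp .
\]
Note that $\HH^\perp\subset\V$. Put $\gamma=b-\int_{|x|\leqslant1}\pr_\HH x\,\Lambda(\ud x)$, where $\pr$ denotes orthogonal projection. By Lemma \ref{reg} below, we may and do alter $\Phi$ on a null set so that $\Phi_\V=\Phi\pr_\V$ is c\`adl\`ag on $\R_+$.

A \emph{control} on $[0,T]$ is a function
\[
w(t)=\int_0^th(u)\,\ud u+\sum_{k:\,s_k\leqslant t}x_k ,
\]
where $h$ is bounded, measurable and $\U$-valued, $0<s_1<\dots<s_n<T$, and $x_k\in\supp\Lambda$. We write $\mathscr S_T$ for the set of all paths $\Phi*\ud w=\Phi*h+\sum_k\Phi(\cdot-s_k)x_k$ on $[0,T]$.

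\subsection{The conditional small ball property}

\begin{definition}
The process $X$ has the CSBP if, for all $t_0\geqslant0$, $T>0$, $f\in C_T$ and $\varepsilon>0$,
\[
\prob\big[\|X_{t_0+\cdot}-X_{t_0}-f\|_T<\varepsilon\,\big|\,\mathscr F_{t_0}\big]>0\quad\text{a.s.}
\]
For continuous $X$ we also call this property CFS.
\end{definition}

By stationarity of the increments, it suffices to consider $t_0=0$. We use two conditions on the kernel:
\begin{gather}
\Phi_\V\text{ is continuous on }[0,\infty),\tag{CONT}\label{CONT}\\
0\in\supp\dets\Phi'\text{ for some $d\times d$ submatrix $\Phi'$ of $\Phi$}.\tag{DET}\label{DET}
\end{gather}
Condition \eqref{CONT} allows $\Phi(0)\neq0$. With
\[
\mathscr C_\varepsilon=\U+\cone\{x\in\supp\Lambda:|\Phi(0)x|<\varepsilon\},
\]
the conditions on the driver are
\begin{gather}
\U+\cone\{x\in\supp\Lambda:|x|<\varepsilon\}=\R^m\quad\text{for all }\varepsilon>0,\tag{SMALL}\label{SMALL}\\
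\mathscr C_\varepsilon=\R^m\quad\text{for all }\varepsilon>0.\tag{BAL}\label{BAL}
\end{gather}
Clearly \eqref{SMALL} implies \eqref{BAL}. If $\Phi(0)=0$, then \eqref{BAL} does not restrict the size of the jumps.

\begin{theorem}[Support]\label{support}
\textup{(i)} Under \eqref{CONT}, the support of the law of $Y$ in $D_T$ is the closure of $\Phi*\gamma+\mathscr S_T$.

\textup{(ii)} The process $X$ has the CSBP if and only if \eqref{CONT} holds and, for every $T>0$, each $f\in C_T$ is a uniform limit of elements of $\mathscr S_T$.
\end{theorem}

\begin{theorem}[Characterization]\label{main}
\textup{(i)} The CSBP implies \eqref{CONT} and \eqref{DET}.

\textup{(ii)} Under \eqref{SMALL}, $X$ has the CSBP if and only if \eqref{CONT} and \eqref{DET} hold.

\textup{(iii)} The same equivalence holds under \eqref{BAL}, provided that $\Phi_\V$ has finite $2$-variation on some interval $[0,\tau]$.

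\textup{(iv)} If $m=d$ and $\dets\Phi$ does not change sign on some interval $[0,\tau]$, then the CSBP implies \eqref{BAL}.
\end{theorem}

\begin{remark}
Part (ii) contains both main theorems of \cite{PSY}. In the Gaussian theorem there, $\U=\R^d$ and \eqref{CONT} is vacuous. In the non-Gaussian one, the small jumps condition implies \eqref{SMALL}, and the assumed continuity of $A$ is equivalent to \eqref{CONT} by Lemma \ref{reg}. A relaxation of the small jumps condition by means of $\HH$ is anticipated in \cite[Remark 2.10(iii)]{PSY}.
\end{remark}

Part (iii) covers kernels of finite variation, $\frac12$-H\"older kernels, and their sums. Since an $\alpha$-H\"older function has finite $1/\alpha$-variation, the next result shows that both exponents are optimal.

\begin{theorem}[Sharpness]\label{sharp}
Let $m=d=1$, $\Psi=0$, and let $L$ be the difference of two independent standard Poisson processes. For each $\alpha\in(0,\frac12)$ there is a compactly supported $\alpha$-H\"older function $\Phi$ on $\R$, zero on $(-\infty,0]$ and positive on $(0,1]$, for which $X$ does not have CFS. Here $X$ is continuous and \eqref{CONT}, \eqref{DET} and \eqref{BAL} all hold.
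\end{theorem}

The sign condition in Theorem \ref{main}(iv) cannot be dropped either; see Example \ref{poisson}. To treat oscillating kernels, we say that a non-zero $g\in L^1([0,T],\R^d)$, where $T\leqslant1$, is an \emph{obstruction} if, for some $\varepsilon>0$,
\begin{equation}\label{obstruction}
\langle(\Phi^\top*g)(t),c\rangle\geqslant0\quad\text{for all $c\in\mathscr C_\varepsilon$ and a.e.\ }t\in[0,T].
\end{equation}

\begin{theorem}[Finite variation kernels]\label{dual}
Suppose that $\Phi_\V$ has finite variation on some interval $[0,\tau]$, and that $m=1$ or $\supp\Lambda$ is bounded. Then $X$ has the CSBP if and only if \eqref{CONT} holds and there is no obstruction.
\end{theorem}

Finally, we consider discontinuous target paths. Targets with a jump at $T$ must be excluded, since $X$ has no fixed discontinuities. This is the reason for our definition of $D_T$.

\begin{corollary}[Skorohod space]\label{skorohod}
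Let $m=d$. The conditional law of $X_{t_0+\cdot}-X_{t_0}$ given $\mathscr F_{t_0}$ has support $D_T$ a.s., for all $t_0$ and $T$, if and only if $\supp\Lambda=\R^d$, \eqref{CONT} holds and $\det\Phi(0)\neq0$.
\end{corollary}

\begin{remark}
Outside the scope of Theorems \ref{main} and \ref{dual}, we have no criterion more explicit than Theorem \ref{support}(ii). Theorem \ref{sharp} and Example \ref{unbounded} show that the absence of obstructions is not sufficient in general. Our positive results pass to the natural filtration of $X$ by the tower property. The necessity statements refer to $(\mathscr F_t)$, which is also the filtration used in \cite{PSY}.
\end{remark}

\section{Applications and examples}\label{apps}

\subsection{Kernels that are invertible at zero}

\begin{corollary}
Let $m=d$, and let $\Phi$ be continuous on $\R_+$ with $\det\Phi(0)\neq0$. Then the following are equivalent: $X$ has the CSBP; $L$ has the CSBP; \eqref{SMALL} holds.
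\end{corollary}

\begin{proof}
We have $\dets\Phi(t)\sim\det\Phi(0)\,t^{d-1}/(d-1)!$ as $t\downarrow0$, and \eqref{BAL} is equivalent to \eqref{SMALL}. Apply Theorem \ref{main}(ii) and (iv). The choice $\Phi=\Psi=I\mathbf 1_{\R_+}$ gives $X=L-L_0$.
\end{proof}

This settles the case of Ornstein--Uhlenbeck processes. It also applies to nowhere differentiable kernels. For instance, if $L$ is compound Poisson and $\Psi=0$, every compactly supported kernel that is continuous on $\R_+$ yields a c\`adl\`ag process.

\subsection{Fractional L\'evy processes}

Let $m=d=1$ and $\Phi(t)=\Psi(t)=t_+^{H-1/2}$, where $\frac12<H<1$. If $L$ is centred and square integrable, then $X$ is well defined and continuous \cite{Marquardt}. In \cite[Corollary 3.1]{PSY}, CFS is proved when $L$ has arbitrarily small jumps of both signs. The exact condition is as follows.

\begin{corollary}
This process has CFS if and only if neither $L$ nor $-L$ is the sum of a subordinator and a linear drift.
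\end{corollary}

\begin{proof}
The kernel is continuous, increasing and positive on $(0,\infty)$, so by Theorem \ref{main}(iii) and (iv), CFS is equivalent to \eqref{BAL}. As $\Phi(0)=0$, \eqref{BAL} fails exactly when $\U=\{0\}$ and $\supp\Lambda$ lies in $[0,\infty)$ or in $(-\infty,0]$.
\end{proof}

\subsection{One-sided drivers}

In both examples below, $\Psi=0$ and $\Phi$ is cut off smoothly after time $1$.

\begin{example}\label{poisson}
A moving average of a Poisson process can have CFS. Let $\phi\in L^2(\R_+)$ have Laplace transform $(1+z)^{-3}\prod_{n\geqslant1}(n^2-z)/(n^2+z)$, and let $\Phi=\phi$ on $[0,1]$. Then $\phi$ is bounded and $C^1$ on $\R$. Moreover $0\in\supp\phi$, since the inner factor of the transform is a Blaschke product and so has no divisor $e^{-az}$ with $a>0$.

Suppose that $g\in L^1[0,T]$ and $\phi*g\geqslant0$ on $[0,T]$. The Laplace transform of $\phi*g$ vanishes at $n^2$, so
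\[
e^{-n^2T}\int_0^T\phi*g\leqslant\int_T^\infty e^{-n^2t}|\phi*g|(t)\,\ud t\leqslant Cn^{-2}e^{-n^2T}.
\]
Hence $\phi*g=0$ on $[0,T]$, and $g=0$. Theorem \ref{dual} gives CFS, although \eqref{BAL} fails.
\end{example}

\begin{example}\label{unbounded}
The hypothesis on the jumps in Theorem \ref{dual} is needed. Let $d=1$, $m=2$ and $\Phi(t)=(t,t^2)$ on $[0,1]$. Let $L$ be compound Poisson with jumps $(1,0)$ and $(n,-n^2)$, $n\geqslant1$. An obstruction would satisfy $t*g\geqslant0$ and $t^2*g\leqslant0$, which forces $g=0$.

However, a jump $(n,-n^2)$ at time $s$ contributes $y(1-y)$ to a path in $\mathscr S_1$, where $y=n(t-s)_+$. The path is therefore non-negative until one of these values $y$ first equals $\frac12$, and at that time it is at least $\frac14$. So it cannot approximate $f(t)=-t$, and the CSBP fails.
\end{example}

\section{Proofs of the main results}\label{proofs}

\subsection{Path regularity}

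We need the following case of \cite[Theorem 2.1]{BR}.

\begin{theorem}[Basse-O'Connor and Rosi\'nski]\label{IN}
Let $S_n$ be the partial sums of a sequence of independent c\`adl\`ag processes on $[0,T]$. Suppose that $S_n(t)\to S(t)$ in probability for each $t$, where $S$ is c\`adl\`ag. Then $\|S_n+y_n-S\|_T\to0$ a.s.\ for some deterministic c\`adl\`ag functions $y_n$. If $S$ and the summands are centred and $\sup_t\E|S(t)|^2<\infty$, one may take $y_n=0$.
\end{theorem}

Let $N$ be the jump measure of $L$. For $\delta\in(0,1]$, the L\'evy--It\^o decomposition gives
\begin{equation}\label{LI}
Y=\Phi*b_\delta+G+Y^\delta+Z^\delta,\qquad b_\delta=b-\int_{\delta<|x|\leqslant1}x\,\Lambda(\ud x).
\end{equation}
Here $G$, $Y^\delta$ and $Z^\delta$ are the integrals of $\Phi(t-\cdot)$ over $(0,t]$ against the Brownian part, the compensated jumps with $|x|\leqslant\delta$, and the jumps with $|x|>\delta$, respectively. Part (i) of the next lemma is in the spirit of \cite[Theorem 4]{Rosinski}.

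\begin{lemma}\label{reg}
\textup{(i)} The function $\Phi_\V$ agrees a.e.\ with a c\`adl\`ag function.

\textup{(ii)} Up to modifications, $A$ and $Y^\delta$ are c\`adl\`ag, $G$ is continuous, and $\|Y^{1/n}\|_T\to0$ a.s.

\textup{(iii)} If \eqref{CONT} holds, then $A$ is continuous. If it fails, then $A$ jumps with positive probability and $X$ does not have the CSBP.
\end{lemma}

\begin{proof}
Let $\mathscr D$ be the set of functions on $\mathbb Q_+$ that extend to c\`adl\`ag functions on $\R_+$. For a set $B$ of finite intensity, put
\[
U^B_t=\int_B\big(\Phi(t-u)-\Phi(-u)\big)x\,N(\ud u,\ud x).
\]
The remainder $R^B=X-X_0-U^B$ is independent of $N|_B$.

(i) Take $B=(0,1]\times\{|x|>\delta\}$. The event $\{N(B)=0\}$ has positive probability and is independent of $R^B$, and on it $R^B\in\mathscr D$. Hence $R^B$, and then $U^B$, belongs to $\mathscr D$ a.s. Condition on $N(B)=1$ and let $\delta\downarrow0$. For $\Lambda$-a.e.\ $x$ and a.e.\ $s\in(0,1)$, we find that $\Phi(\cdot-s)x$ agrees on $\mathbb Q_+$ with a c\`adl\`ag function $\psi_s$.

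Fix such an $x$. As rationals $q$ decrease to $t$, we have $\Phi(q-\cdot)\to\Phi(t-\cdot)$ in $L^1(0,1)$, so $\psi_s(t)=\Phi(t-s)x$ for a.e.\ $s$. By Fubini's theorem, some $s$ satisfies this identity for a.e.\ $t$. Thus $\Phi x$ is a.e.\ equal to a c\`adl\`ag function, and these vectors $x$ span $\V$.

(ii) The process $X$ is continuous in probability, being c\`adl\`ag with stationary increments. So are the terms of \eqref{LI}, because $\Phi\mathfrak S^{1/2}\in L^2_{\rm loc}$ and $\Phi_\V$ is c\`adl\`ag. Hence so is $A$.

Let $U$ be one of $A$, $G$, $Y^\delta$. It is independent of $X-X_0-U$, so Fubini's theorem gives a deterministic $v$ with $U+v\in\mathscr D$ a.s. Since $U$ is continuous in probability, $v\in\mathscr D$. Therefore $U$ has a c\`adl\`ag modification.

Now apply Theorem \ref{IN} to $Y^1=\sum_n(Y^{1/n}-Y^{1/(n+1)})$ and to
\begin{equation}\label{series}
G=\sum_n\xi_n\,\Phi*(\mathfrak S^{1/2}e_n).
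\end{equation}
Here $(e_n)$ is an orthonormal basis of $L^2([0,T],\R^m)$ consisting of bounded functions, and the $\xi_n$ are independent standard normal variables. Both series converge uniformly a.s., which proves (ii).

(iii) Assume \eqref{CONT}. By \eqref{LI} and (ii), the jumps of $Y$ are $\Phi(0)\Delta L_t$. The same is true of the integral started at $-n$. Subtracting, we see that
\[
S_n(t)=\int_{-n}^0\big(\Phi(t-u)-\Phi(-u)\big)\,\ud L_u
\]
is continuous on $\R_+$. By Theorem \ref{IN}, $\Delta A=\lim_n\Delta y_n$ is deterministic. It vanishes because $A$ is continuous in probability.

If \eqref{CONT} fails, there are $r,c>0$ and a set $O\subset\V$ with $0<\Lambda(O)<\infty$ on which $|\Delta\Phi(r)x|\geqslant c$. Let $B=(-r,-r/2)\times O$. On the event $\{N(B)=1\}\in\mathscr F_0$, the process $U^B$ has a jump of size at least $c$ at a uniformly distributed time in $(0,r/2)$. The c\`adl\`ag processes $R^B$ and $A-U^B$ are independent of this time, so a.s.\ they do not jump there. On this event, then, $A$ jumps and $\|X-X_0\|_r\geqslant c/2$.
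\end{proof}

Under \eqref{CONT} we write $\Phi_c=\Phi_\V-\Phi_\V(0)\mathbf 1_{\R_+}$. This function is continuous on $\R$ and vanishes on $(-\infty,0]$.

\subsection{Proof of Theorem \ref{support}}

(i) As $\delta\downarrow0$, the distance from $b_\delta$ to $\gamma+\HH^\perp$ tends to zero. By \eqref{LI}, \eqref{series} and Lemma \ref{reg}(ii), $Y$ is therefore a.s.\ a uniform limit of elements of $\Phi*\gamma+\mathscr S_T$.

For the other inclusion, fix $\varepsilon>0$ and
\[
f=\Phi*(\gamma+h_1+h_2)+\sum_{k=1}^n\Phi(\cdot-s_k)x_k ,
\]
with $h_1$ valued in $\ran\mathfrak S$ and $h_2$ valued in $\HH^\perp$. By approximation we may assume that $h_2$ is a step function. We may also assume that all $x_k\neq0$. Take $\delta=1/j<\min_k|x_k|$.

We follow \cite[Lemma 4.1]{Kulik}. Consider the vectors $\int\rho(x)\pr_{\HH^\perp}x\,\Lambda(\ud x)$, where $|\rho|\leqslant\frac12$ and $\rho$ vanishes off some annulus $\{\delta'<|x|\leqslant\delta\}$. They form a convex subset of $\HH^\perp$. Its support function at any $y\in\HH^\perp\setminus\{0\}$ equals $\frac12\int_{|x|\leqslant\delta}|\langle y,x\rangle|\Lambda(\ud x)=\infty$, so the set is all of $\HH^\perp$. We can thus choose such a $\rho(u,x)$, a step function in $u$, with
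\[
b_\delta+\int x\rho(u,x)\,\Lambda(\ud x)=\gamma+h_2(u)+e_\delta(u),\qquad
|e_\delta(u)|\leqslant\tfrac32\int_{|x|\leqslant\delta}|\pr_\HH x|\,\Lambda(\ud x).
\]
Changing the intensity of $N$ on $[0,T]$ to $(1+\rho)\,\ud u\,\Lambda(\ud x)$ gives a measure $\Q$ equivalent to $\prob$. We have
\[
Y=\Phi*(\gamma+h_2+e_\delta)+G+\widehat Y+Z^\delta ,
\]
where $\widehat Y$ is the $\Q$-compensated integral of the jumps with $|x|\leqslant\delta$. The last three terms are independent under $\Q$. For small $\delta$, we have $\|\Phi*e_\delta\|_T<\varepsilon$.

We claim that $\Q[\|\widehat Y\|_T\leqslant3\varepsilon]>\frac12$ for small $\delta$, whatever $\rho$ is. Add to $\widehat Y$ an independent compensated integral with intensity $(1-\rho)\,\ud u\,\Lambda(\ud x)$ on $\{|x|\leqslant\delta\}$. The result has the law of the sum of two independent $\prob$-copies of $Y^\delta$. By Lemma \ref{reg}(ii) and Fubini's theorem, for small $\delta$ there is a deterministic $r$ with
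\[
\Q\big[\sup\nolimits_t|\widehat Y_t-r(t)|<\varepsilon\big]>\tfrac12 ,
\]
the supremum being over a countable dense set containing $T$. Also,
\[
\E_\Q|\widehat Y_t|^2\leqslant\tfrac32T\|\Phi_\V\|_T^2\int_{|x|\leqslant\delta}|x|^2\Lambda(\ud x),
\]
so $\Q[|\widehat Y_t|<\varepsilon]>\frac12$ for each $t$ if $\delta$ is small. Hence $|r(t)|<2\varepsilon$ for each $t$ in the countable set, and the claim follows.

By the Cameron--Martin theorem and \eqref{series}, $\|G-\Phi*h_1\|_T<\varepsilon$ with positive probability. Also with positive probability, $N$ has exactly $n$ points in $(0,T]\times\{|x|>\delta\}$, and they are as close as we wish to the points $(s_k,x_k)$. Use the piecewise linear time change that matches the jump times, together with the uniform continuity of $\Phi_c$ and of $\Phi*(\gamma+h_1+h_2)$. On the intersection of these three independent events, $Y$ is within Skorohod distance $6\varepsilon$ of $f$. Since $\Q\sim\prob$, the path $f$ is in the support.

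(ii) By Lemma \ref{reg}(iii) we may assume \eqref{CONT}, so that $A\in C_T$. Put $q_\varepsilon(f)=\prob[\|Y-f\|_T<\varepsilon]$. As in \cite[Lemma 4.2]{PSY}, independence gives
\[
\prob\big[\|X-X_0-f\|_T<\varepsilon\,\big|\,\mathscr F_0\big]=q_\varepsilon(f-A).
\]
So the CSBP holds if every $q_\varepsilon$ is positive on $C_T$. Conversely, assume the CSBP and take $a$ in the support of the law of $A$. On the non-null event $\{\|A-a\|_T<\varepsilon\}$ we have $0<q_\varepsilon(f+a-A)\leqslant q_{2\varepsilon}(f)$ a.s. The CSBP therefore says that the support of $Y$ contains $C_T$ for every $T$. As $\Phi*\gamma\in C_T$, part (i) finishes the proof.\qed

\subsection{Duality and locality}

\begin{lemma}\label{HB}
\textup{(i)} If there is an obstruction, then $X$ does not have the CSBP.

\textup{(ii)} Let $\mathscr C\subset\R^m$ be a convex cone containing $0$. Suppose that the paths $\Phi*h$, with $h$ a $\mathscr C$-valued step function, are not dense in $C_T$. Then some non-zero $g\in L^1([0,T],\R^d)$ satisfies $\langle\Phi^\top*g,c\rangle\geqslant0$ on $[0,T]$ for all $c\in\mathscr C$.

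\textup{(iii)} Under \eqref{DET}, the paths $\Phi*h$, with $h$ a step function, are dense in $C_T$.
\end{lemma}

\begin{proof}
(i) We may assume \eqref{CONT}. Put $\Gamma(f)=\int_0^T\langle g(T-t),f(t)\rangle\,\ud t$. Suppose that $\Phi*\ud w\in\mathscr S_T$ is at distance less than $\varepsilon/2$ from a continuous function. Then its jumps satisfy $|\Phi(0)x_k|<\varepsilon$, so $x_k\in\mathscr C_\varepsilon$. The function $\langle\Phi^\top*g,x_k\rangle$ is continuous, hence non-negative everywhere on $[0,T]$. Therefore
\[
\Gamma(\Phi*\ud w)=\int_0^T\langle(\Phi^\top*g)(T-u),\ud w(u)\rangle\geqslant0 .
\]
Since $\Gamma$ takes negative values on $C_T$, the condition of Theorem \ref{support}(ii) fails.

(ii) The Hahn--Banach theorem gives a non-zero $\R^d$-valued measure $\nu$ on $[0,T)$ such that $\int\langle(\Phi*h)(T-t),\nu(\ud t)\rangle\geqslant0$ for all these $h$. Take $h=c\mathbf 1_{[T-s,T]}$ and $g(t)=\nu([0,t])$. The inequality becomes $\langle(\Phi^\top*g)(s),c\rangle\geqslant0$.

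(iii) This is the argument of \cite[Lemma 4.1]{PSY}. Otherwise (ii), with $\mathscr C=\R^m$, gives $g\neq0$ with $\Phi'^\top*g=0$ on $[0,T]$. Convolving with the adjugate yields $\dets\Phi'*g=0$ on $[0,T]$, contrary to Titchmarsh's theorem.
\end{proof}

The next lemma shows that approximation errors do not accumulate over time. All distances are uniform.

\begin{lemma}\label{local}
Assume \eqref{CONT}. Suppose that for each $\varepsilon>0$ there is $\tau>0$ such that $\dist(f,\mathscr S_T)<\varepsilon$ for all $T\leqslant\tau$ and $f\in C_T$. Then $X$ has the CSBP.
\end{lemma}

\begin{proof}
Let $T$ be arbitrary and $f\in C_T$. Cut $[0,T]$ into blocks of length at most $\tau$, and build a control $w$ block by block. Suppose that $w$ has been chosen on $[0,a]$ and is constant afterwards, and that $r=f-\Phi*\ud w$ satisfies $\|r\|_a\leqslant2\varepsilon$ and $|r(a)|\leqslant\varepsilon$.

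On the next block $[a,a']$, the function $r(t)-r(a)(a'-t)/(a'-a)$ is continuous and vanishes at $a$. Approximate it within $\varepsilon$ using a control started at time $a$, and append that control to $w$. The new residual satisfies the same two bounds with $a'$ in place of $a$. Thus $\dist(f,\mathscr S_T)\leqslant2\varepsilon$, and Theorem \ref{support}(ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Lemma \ref{reg}(iii) gives \eqref{CONT}. Suppose that \eqref{DET} fails. If $\Phi$ vanishes near zero, any non-zero constant $g$ on a short interval is an obstruction. Otherwise, let $r<d$ be the largest order of a convolution minor of $\Phi$ whose support contains $0$. Adjoin one row to such an $r\times r$ submatrix. Let $g$ have the signed $r\times r$ minors of the resulting matrix as its entries in these $r+1$ rows, and zeros elsewhere.

Then $0\in\supp g$. By Laplace expansion, each entry of $\Phi^\top*g$ is, up to sign, a minor of order $r+1$ or a determinant with a repeated column. Hence $\Phi^\top*g=0$ near zero, and $g$ is an obstruction. Lemma \ref{HB}(i) applies.

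(iv) By (i) we may assume \eqref{DET}. If $\mathscr C_\varepsilon\neq\R^d$, choose $y\neq0$ with $\langle y,\cdot\rangle\geqslant0$ on $\mathscr C_\varepsilon$. Put $g=\pm\mathbf 1_{\R_+}*\adjs(\Phi^\top)y$, with the sign that $\dets\Phi$ has near zero. Then $(\Phi^\top*g)(t)=y\int_0^t|\dets\Phi|$ for small $t$. So $g$ is non-zero and is an obstruction.

(ii) and (iii). Assume \eqref{CONT} and \eqref{DET}. Either hypothesis on the driver implies $\U+\V=\R^m$, and a $\U$-valued density can be added to any control. By Lemma \ref{HB}(iii), it is thus enough to approximate $\Phi*h$ for a $\V$-valued step function $h$. Let $F(t)=\int_0^th$.

\emph{Step 1: discretization.} Let $J\subset\supp\Lambda$ satisfy $\U+\cone J=\R^m$. By Steinitz's theorem, a set that positively spans $\R^k$ has a positively spanning subset with at most $2k$ elements. Applied in $\R^m/\U$, this gives points $x_i\in J$, $i\in I$, with $|I|\leqslant2m$ and $\U+\cone\{x_i\}=\R^m$. In particular, we may represent $v-\sum_ix_i$ for any $v\in\V$. So every $v\in\V$ equals $u+\sum_ia_ix_i$ with $u\in\U\cap\V$ and all $a_i\geqslant1$.

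Put $\ell=T/(n+1)$ and $t_k=k\ell$. Representing the increments of $F$ in this way, we get
\[
F(t_k)=u_k+\sum_ia_{ik}x_i,\qquad u_0=0,\quad a_{i0}=0,\quad a_{ik}\geqslant a_{i,k-1}+1 .
\]
Let $z_{i0}=0$, and for $1\leqslant k\leqslant n$ choose any $z_{ik}\in\{\lfloor a_{ik}\rfloor,\lfloor a_{ik}\rfloor+1\}$. Then $z_{ik}$ is non-decreasing in $k$. Set $W_k=u_k+\sum_iz_{ik}x_i$.

\emph{Step 2: the control.} For $0<\eta<\ell$, let $w$ move from $W_{k-1}$ to $W_k$ during $[t_k,t_k+\eta]$, for $k=1,\dots,n$, and be constant otherwise. In the $k$th window, its continuous part moves linearly from $u_{k-1}$ to $u_k$, and it makes $z_{ik}-z_{i,k-1}$ jumps equal to $x_i$ for each $i$. Choose distinct jump times so that each jump count stays within $2$ of its linear interpolation. Then
\[
|\Phi(0)(w(t)-F(t))|\leqslant3\sum_i|\Phi(0)x_i|+2\ell\,|\Phi_\V(0)|\,\|h\|_T .
\]

Put $v_k(t)=\Phi_c(t-t_k)-\Phi_c(t-t_{k+1})$. The total variation of $w$ does not depend on $\eta$. So, as $\eta\downarrow0$, uniformly on $[0,T]$,
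\[
\Phi_c*\ud w\longrightarrow\sum_{k=1}^n\Phi_c(\cdot-t_k)(W_k-W_{k-1})=\sum_{k=1}^nv_kW_k .
\]
Likewise, $\sum_kv_kF(t_k)$ is a Riemann--Stieltjes sum that converges uniformly to $\Phi_c*h$ as $n\to\infty$. Since $\Phi*\ud w=\Phi(0)w+\Phi_c*\ud w$, we obtain
\begin{equation}\label{key}
\dist(\Phi*h,\mathscr S_T)\leqslant\epsilon_n+3\sum_i|\Phi(0)x_i|+\sum_i\Big\|\sum_{k=1}^n(z_{ik}-a_{ik})\,v_kx_i\Big\|_T ,
\end{equation}
where $\epsilon_n\to0$ and $\epsilon_n$ does not depend on the $x_i$.

\emph{Step 3: conclusion.} Under \eqref{SMALL}, fix $n$ and take $J=\{x\in\supp\Lambda:|x|<\delta\}$. As $\delta\downarrow0$, the last two terms of \eqref{key} tend to zero. Letting $n\to\infty$ and using Theorem \ref{support}(ii), we obtain (ii).

Under \eqref{BAL}, fix $\varepsilon>0$ and take $J=\{x\in\supp\Lambda:|\Phi(0)x|<\varepsilon\}$. The $x_i$ now depend only on $\varepsilon$. For each $i$, choose the $z_{ik}$ by Lemma \ref{round}, applied to $\Phi_cx_i$. Letting $n\to\infty$ gives
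\[
\dist(f,\mathscr S_T)\leqslant6m\varepsilon+C\sqrt d\,\var_2(\Phi_c;[0,T])\sum_i|x_i|,\qquad f\in C_T .
\]
The last term tends to zero as $T\downarrow0$. Lemma \ref{local} proves (iii).\qed

\subsection{Proof of Theorem \ref{dual}}

Necessity follows from Lemmas \ref{reg}(iii) and \ref{HB}(i). For sufficiency, fix $\varepsilon>0$. There is a bounded set $J\subset\{x\in\supp\Lambda:|\Phi(0)x|<\varepsilon\}$ with $\mathscr C_\varepsilon=\U+\cone J$; when $m=1$, at most two points are needed. Let $R$ bound the norms of the points of $J$, and let $T\leqslant1$. By Lemma \ref{HB}(ii), it suffices to approximate $\Phi*h$ for $h=\sum_i\lambda_ix_i$, with finitely many $x_i\in J$ and step functions $\lambda_i\geqslant0$.

Put $F(t)=\int_0^th$, and cut $[0,T]$ into intervals on each of which $\sum_i\int\lambda_i\leqslant1$. Call $\sum_i|a_i|$ the \emph{weight} of an expression $\sum_ia_ix_i$. Suppose that, at the start of an interval, $F-w$ is a non-negative combination of weight at most $m+1$. Add the increment of $F$ over the interval. By Carath\'eodory's theorem, the sum is a non-negative combination of at most $m+1$ of the $x_i$, of weight at most $m+2$. Let $w$ carry out the integer parts of the coefficients as jumps inside the interval. The remainder again has weight at most $m+1$.

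At every time, $F-w$ then has an expression of weight at most $2m+4$. Integration by parts gives
\[
\|\Phi*h-\Phi*\ud w\|_T\leqslant(2m+4)\big(\varepsilon+R\var_1(\Phi_c;[0,T])\big).
\]
Lemma \ref{local} completes the proof.\qed

\subsection{Proof of Theorem \ref{sharp}}

We construct a kernel whose convolution inverse has order less than one and is nearly local at high frequencies. For such a kernel, an integer-valued input with bounded output blows up in finite time once it becomes large.

\emph{Step 1: the kernel.} Choose $0<\kappa<1-2\alpha$. Put $\beta=\alpha+(1+\kappa)/2\in(\frac12,1)$ and $z_n=n^{1/(1-\kappa)}$. By the Paley--Wiener theorem, there is a real $\phi_0\in L^2(\R_+)$ with Laplace transform $(1+z)^{-\beta}\prod_{n\geqslant1}(z_n-z)/(z_n+z)$. Its Fourier transform is
\[
\hat\phi_0(\xi)=(1+i\xi)^{-\beta}e^{-i\theta(\xi)},\qquad\theta(\xi)=2\sum_n\arctan(\xi/z_n).
\]
Write $\langle\xi\rangle=1+|\xi|$. The number of $z_n\leqslant R$ is $\lfloor R^{1-\kappa}\rfloor$. Hence, for $k\geqslant1$,
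\[
|\theta^{(k)}(\xi)|\leqslant C_k\sum_n(z_n+|\xi|)^{-k}\leqslant C_k'\langle\xi\rangle^{1-\kappa-k}\leqslant C_k'\langle\xi\rangle^{-k\kappa}.
\]
For $|\xi|\geqslant1$, the terms with $z_n$ comparable to $|\xi|$ give
\[
|\theta''(\xi)|=4|\xi|\sum_n\frac{z_n}{(z_n^2+\xi^2)^2}\geqslant c|\xi|^{-1-\kappa}.
\]
By van der Corput's second derivative estimate \cite[\S VIII.1.2]{Stein}, the Littlewood--Paley piece of $\phi_0$ at frequency $2^j$ is uniformly $O(2^{-j\beta}2^{j(1+\kappa)/2})=O(2^{-j\alpha})$. So $\phi_0$ is $\alpha$-H\"older on $\R$, and in particular $|\phi_0(t)|\leqslant Ct_+^\alpha$.

Let $\phi(t)=\phi_0(t)+c_0t_+^\alpha e^{-t}$. For large $c_0$, this function is positive on $(0,1]$. Its Fourier transform vanishes at $\xi$ only if
\[
c_0\Gamma(1+\alpha)=-(1+i\xi)^{(1-\kappa)/2}e^{-i\theta(\xi)} .
\]
The right-hand side has a strictly decreasing argument, so it is real for only countably many $\xi$. We may thus choose $c_0$ so that $\hat\phi$ has no zeros. As $1+\alpha>\beta$, we then have $|\hat\phi|\asymp\langle\xi\rangle^{-\beta}$, and $a=1/\hat\phi$ satisfies $|a^{(k)}(\xi)|\leqslant C_k\langle\xi\rangle^{\beta-k\kappa}$ for all $k$.

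Fix an integer $k>4/\kappa$. The $k$th derivative of $\xi^ja(\xi)$ is integrable for $j\leqslant2$. So the inverse Fourier transform $K$ of $a$ is $C^2$ away from zero, with
\begin{equation}\label{K}
|K^{(j)}(s)|\leqslant C|s|^{-k},\qquad s\neq0,\quad j=0,1,2 .
\end{equation}
Let $\Phi$ be $\phi$ multiplied by a smooth cut-off that equals $1$ on $[0,1]$. The set $\mathscr S_1$ consists of the paths $\phi*\ud w$, where $w$ is an integer-valued step function with unit jumps. By Theorem \ref{support}, it suffices to show that $\phi/2$ is not a uniform limit of such paths.

\emph{Step 2: a decomposition.} Let $\mathscr A$ be the set of integer-valued step functions $F$ that vanish on $(-\infty,0)$ and satisfy $\|\phi*\ud F\|_1\leqslant1$. Here $\|\cdot\|_1$ is the supremum norm on $[0,1]$, and $\ud F$ may have an atom at $0$. For $F\in\mathscr A$, put $M(t)=\|F\|_{L^2[0,t]}$, and let $\eta=1-\beta$. We claim that, whenever $0\leqslant t<t+\tau\leqslant1$, we can write $F=F_1+F_2$ a.e.\ on $(-\infty,t]$, with
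\begin{equation}\label{split}
\|F_1\|_{H^\eta(\R)}\leqslant C\tau^{-1},\qquad\sup_{s\leqslant t}|F_2^{(j)}(s)|\leqslant C\tau^{-k}M(t+\tau),\quad j=0,1,2 .
\end{equation}
The constants here and below do not depend on $F$.

Indeed, let $y=\phi*(F\mathbf 1_{[0,t+\tau]})$. Then $\|y\|_{L^2}\leqslant CM(t+\tau)$. On $[0,t+\tau]$ we have $y'=\phi*\ud F$, so $|y|,|y'|\leqslant1$ there. Let $\chi$ equal $1$ up to time $t+\tau/2$, equal $0$ after $t+\tau$, and be linear in between. Apply the Fourier multiplier $a$ to $\chi y$ and to $(1-\chi)y$, and call the results $F_1$ and $F_2$. The first bound in \eqref{split} follows from $\|\chi y\|_{H^1}\leqslant C/\tau$. The second follows from \eqref{K} and the Cauchy--Schwarz inequality.

\emph{Step 3: growth.} Fix $\delta>0$ with $(k+2)\delta<2\eta$. We claim that there is $\mu_0$ such that, for all $F\in\mathscr A$,
\begin{equation}\label{grow}
\mu=M(t)\geqslant\mu_0\ \text{ and }\ t+\mu^{-\delta}\leqslant1\quad\Longrightarrow\quad M(t+\mu^{-\delta})>2\mu .
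\end{equation}
Suppose that $\mu$ is large and the conclusion fails. Then \eqref{split}, with $\tau=\mu^{-\delta}$, gives $\|F_1\|_{H^\eta}\leqslant C\mu^\delta$ and $|F_2''|\leqslant C\mu^{1+k\delta}$ on $[-1,t]$. The $L^2$ norm of $F_2$ is at most $C\mu^\delta$ on $[-1,0]$ and at least $\mu-C\mu^\delta$ on $[0,t]$. Hence $D=\max_{[-1,t]}|F_2'|\geqslant\mu/4$.

The bound on $F_2''$ yields an interval $I\subset[-1,t]$ of length $c\mu^{-k\delta}$ on which $D/2\leqslant|F_2'|\leqslant D$. Put $h=1/(2D)$, so that $h\leqslant2/\mu\leqslant|I|/2$. For $s$ in the left half of $I$,
\[
\tfrac14\leqslant|F_2(s+h)-F_2(s)|\leqslant\tfrac12 .
\]
Because $F$ is integer-valued, $|F_1(s+h)-F_1(s)|\geqslant\frac14$ for a.e.\ such $s$. Thus
\[
\frac{c\mu^{-k\delta}}{32}\leqslant\|F_1(\cdot+h)-F_1\|_{L^2}^2\leqslant Ch^{2\eta}\|F_1\|^2_{H^\eta}\leqslant C\mu^{2\delta-2\eta}.
\]
This is impossible for large $\mu$, which proves \eqref{grow}.

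\emph{Step 4: compactness.} Choose $\mu_1\geqslant\mu_0$ with $\sum_{j\geqslant0}(2^j\mu_1)^{-\delta}\leqslant\frac14$. If $M(\frac34)\geqslant\mu_1$, then iterating \eqref{grow} gives $M(1)=\infty$, which is absurd. So $M(\frac34)<\mu_1$ throughout $\mathscr A$. By \eqref{split}, with $t=\frac12$ and $\tau=\frac14$, the set $\mathscr A$ is relatively compact in $L^2[0,\frac12]$.

Now suppose that $\phi*\ud w_n\to\phi/2$ uniformly on $[0,1]$. Put $F_n=2w_n-\mathbf 1_{\R_+}$. Then $\phi*\ud F_n\to0$ uniformly, so $F_n\in\mathscr A$ for large $n$. A subsequence converges in $L^2[0,\frac12]$ to some $F$. We have $|F|\geqslant1$ a.e., because each $F_n$ takes odd values there. But $\phi*F=0$ on $[0,\frac12]$, contradicting Titchmarsh's theorem.\qed

\subsection{Proof of Corollary \ref{skorohod}}

Full conditional support in $D_T$ implies the CSBP, hence \eqref{CONT}. So assume \eqref{CONT}. Translation by the continuous path $A$ is a homeomorphism of $D_T$. By Theorem \ref{support}(i), the property in question therefore holds if and only if $\mathscr S_T$ is dense in $D_T$ for every $T$.

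The jumps of a Skorohod limit of elements of $\mathscr S_T$ lie in the closure of $\Phi(0)\supp\Lambda$. If $\mathscr S_T$ is dense, this closure is $\R^d$. Then $\Phi(0)$ is invertible and $\supp\Lambda=\R^d$.

Conversely, these two conditions imply \eqref{SMALL}. They also imply \eqref{DET}, as $\dets\Phi(t)\sim\det\Phi(0)\,t^{d-1}/(d-1)!$. So $X$ has the CSBP. Let $f\in D_T$ have finitely many jumps, at times $s_k$; such functions are dense. Put $x_k=\Phi(0)^{-1}\Delta f(s_k)$. Then $f-\sum_k\Phi(\cdot-s_k)x_k$ lies in $C_T$, so it is a uniform limit of elements of $\mathscr S_T$. Add the jumps $x_k$ to the approximating controls, merging any simultaneous jumps. The resulting paths converge to $f$.\qed

\appendix

\section{Rounding for kernels of finite $2$-variation}\label{app}

\begin{lemma}\label{round}
Let $\phi:\R\to\R^d$ be continuous and zero on $(-\infty,0]$. Put $\ell=T/(n+1)$ and $v_k(t)=\phi(t-k\ell)-\phi(t-(k+1)\ell)$. For all real $a_1,\dots,a_n$ there are $z_k\in\{\lfloor a_k\rfloor,\lfloor a_k\rfloor+1\}$ such that
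\[
\Big\|\sum_{k=1}^n(z_k-a_k)v_k\Big\|_T\leqslant C\sqrt d\,\var_2(\phi;[0,T]),
\]
where $C$ is an absolute constant.
\end{lemma}

We use the following lemma of Karingula and Lovett \cite[Lemma 1.4]{KL}, which simplifies the method of \cite{GFL}. They state it for finitely supported laws. We repeat their proof for densities. Write $\Delta_P(u)=\frac12\int|P(\cdot+u)-P|$.

\begin{lemma}[Karingula and Lovett]\label{KLlemma}
Let $P$ be a probability density on $\R^n\times\{0,1\}^r$ with mean $\mu$. Let $u_1,\dots,u_k\in\R^n\times\{0\}^r$ satisfy $\Delta_P(6u_i)\leqslant\frac13$. Then $\mu+\sum_i\pm u_i\in\conv\{P>0\}$ for some choice of signs.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $r$ at once. The case $k=0$ is clear. Put $u=3u_k$. Define a density $Q$, with one more binary coordinate, by letting $Q(x,0)$ and $Q(x,1)$ be half the maximum and half the minimum of $P(x+u)$ and $P(x-u)$. Sorting two numbers does not increase $\ell^1$ distances, so $\Delta_Q(6u_i)\leqslant\frac13$ for $i<k$. The mean of $Q$ is $(\mu,p)$, where $p=\frac12(1-\Delta_P(2u))\geqslant\frac13$.

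By induction, some point $(y,p)$ with $y=\mu+\sum_{i<k}\pm u_i$ is a convex combination of points of $\{Q>0\}$. The points $(x,1)$ have total weight $p$, and for each of them both $x+u$ and $x-u$ lie in $\{P>0\}$. For each point $(x,0)$, at least one of the two does. Hence $y+[s-p,s+p]u\subset\conv\{P>0\}$ for some $s$ with $|s|\leqslant1-p\leqslant\frac23$. The interval $[s-p,s+p]$ contains $\frac13$ or $-\frac13$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{round}]
We may assume that $\phi$ is constant after time $T$ and that $\var_2(\phi;\R)=1$.

\emph{Step 1: chaining.} For $s\in[0,\ell]$, let $\varrho(s)=\sum_{q\in\mathbb Z}\var_2(\phi;[q\ell,q\ell+s])^2$. This function is continuous and non-decreasing, with values in $[0,1]$. By superadditivity,
\[
\sum_q|\phi(q\ell+s')-\phi(q\ell+s)|^2\leqslant\varrho(s')-\varrho(s),\qquad s\leqslant s' .
\]
So the formula $\psi_q(\varrho(s))=\phi(q\ell+s)-\phi((q-1)\ell+s)$ defines a curve $\psi$ in $\ell^2(\mathbb Z;\R^d)$, which we extend constantly to $[0,1]$. It satisfies $\|\psi(r)\|\leqslant1$ and $\|\psi(r)-\psi(r')\|\leqslant2|r-r'|^{1/2}$. Moreover, $v_k(q\ell+s)=\psi_{q-k}(\varrho(s))$.

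Choose $J$ with $2\sqrt n\,2^{-J/2}\leqslant1$. Let $\Xi_0=\{\psi(0)\}$. For $1\leqslant j\leqslant J$, let $\Xi_j$ consist of the $2^j$ increments of $\psi$ over the dyadic intervals of length $2^{-j}$. Let $\mathscr R_j$ be the family of non-zero vectors $(\xi^{(i)}_{q-k})_{k=1}^n\in\R^n$, where $\xi\in\Xi_j$, $0\leqslant q\leqslant n$, and $i\leqslant d$ labels a coordinate. Then
\begin{equation}\label{rows}
|y|\leqslant2^{1-j/2}\quad(y\in\mathscr R_j),\qquad\sum_{y\in\mathscr R_j}y_k^2\leqslant4\quad(1\leqslant k\leqslant n).
\end{equation}
For an absolute constant $B\geqslant80$ to be fixed, put $\lambda_j=B2^{-j/4}$ and
\[
\mathscr K=\{x\in\R^n:|\langle y,x\rangle|\leqslant\lambda_j\text{ for all }y\in\mathscr R_j,\ 0\leqslant j\leqslant J\}.
\]
For $r<1$, the binary expansion of $r$ writes $\psi(r)$ as a sum of at most one element of each $\Xi_j$ and a remainder of norm at most $2^{1-J/2}$. It follows, using continuity at $r=1$, that
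\[
\Big\|\sum_kx_kv_k\Big\|_T\leqslant1+\sqrt d\sum_j\lambda_j\qquad\text{for }x\in\mathscr K\cap[-1,1]^n .
\]
It remains to find a rounding with $z-a\in\mathscr K$.

\emph{Step 2: a nearly invariant density on $\mathscr K$.} We bound translates through Fisher information; see \cite{AS} for a general criterion of this kind. Let $\chi(s)=\big(1-(2|s|-1)_+^3\big)_+^3$. This function is even, log-concave and $C^2$. It equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. On $(-1,1)$ put $\omega=-(\log\chi)''\geqslant0$; then $\chi\omega$ is bounded. Define the symmetric probability density
\[
P(x)\propto e^{-|x|^2/200}\prod_{j=0}^J\prod_{y\in\mathscr R_j}\chi\big(\langle y,x\rangle/\lambda_j\big),
\]
which is supported in $\mathscr K$. Since $\int\partial_k^2P=0$,
\[
I_k:=\int_{\{P>0\}}\frac{(\partial_kP)^2}{P}=\E_P[-\partial_k^2\log P]
=\frac1{100}+\sum_j\sum_{y\in\mathscr R_j}\frac{y_k^2}{\lambda_j^2}\,\E_P\,\omega\big(\langle y,x\rangle/\lambda_j\big).
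\]

Under $P$, the variable $\langle y,x\rangle/\lambda_j$ has a density proportional to $e^{-\sigma^2s^2/2}\chi(s)\zeta(s)$, where $\sigma=\lambda_j/(10|y|)$. The factor $\zeta$ comes from integrating the other terms over the directions orthogonal to $y$. It is even, and log-concave by Pr\'ekopa's theorem, hence non-increasing in $|s|$. The function $\omega$ vanishes for $|s|<\frac12$. Comparing with the mass of $[-\frac14,\frac14]$, we get
\[
\E_P\,\omega\big(\langle y,x\rangle/\lambda_j\big)\leqslant Ce^{-\sigma^2/8+\sigma^2/32}\leqslant C\exp(-2^{j/2}),
\]
because $\sigma\geqslant B2^{j/4}/20\geqslant4\cdot2^{j/4}$. By \eqref{rows},
\[
I_k\leqslant\frac1{100}+4CB^{-2}\sum_{j\geqslant0}2^{j/2}\exp(-2^{j/2}).
\]
Fix $B$ so that this is at most $1/81$. For the basis vectors $e_k$ we then have
\[
\Delta_P(6e_k)\leqslant3\int|\partial_kP|\leqslant3\sqrt{I_k}\leqslant\tfrac13 .
\]

\emph{Step 3: rounding.} By Lemma \ref{KLlemma}, every $S\subset\{1,\dots,n\}$ admits signs with $\sum_{k\in S}\pm e_k\in\mathscr K$. We finish with the argument of Lov\'asz, Spencer and Vesztergombi \cite{LSV}. We may assume that $a\in[0,1]^n$. Since $\mathscr K$ is closed and $\{0,1\}^n$ is finite, we may also assume that $a\in2^{-r}\mathbb Z^n$ for some $r$.

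Let $S$ be the set of $k$ for which $2^ra_k$ is odd. Adding $2^{-r}\sum_{k\in S}\pm e_k$ moves $a$ into $[0,1]^n\cap2^{1-r}\mathbb Z^n$. After $r$ such steps we reach $z\in\{0,1\}^n$ with $z-a\in\sum_{i=1}^r2^{-i}\mathscr K\subset\mathscr K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} E. Akbas and S. Sra, Boolean small-ball inequalities for discrepancy theory, arXiv:2609.20785 (2026).
\bibitem{BR} A. Basse-O'Connor and J. Rosi\'nski, On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes, \emph{Ann. Probab.} 41 (2013), 4317--4341.
\bibitem{BS} P. A. Borodin and K. S. Shklyaev, Density of quantized approximations, \emph{Uspekhi Mat. Nauk} 78:5 (2023), 3--64.
\bibitem{Cherny} A. Cherny, Brownian moving averages have conditional full support, \emph{Ann. Appl. Probab.} 18 (2008), 1825--1830.
\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
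\bibitem{GRS} P. Guasoni, M. R\'asonyi and W. Schachermayer, Consistent price systems and face-lifting pricing under transaction costs, \emph{Ann. Appl. Probab.} 18 (2008), 491--520.
\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189 (2026).
\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979 (2026).
\bibitem{Kulik} A. Kulik, Support theorem for L\'evy driven SDEs, arXiv:2112.11106 (2021).
\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.
\bibitem{Marquardt} T. Marquardt, Fractional L\'evy processes with an application to long memory moving average processes, \emph{Bernoulli} 12 (2006), 1099--1126.
\bibitem{PSY} M. S. Pakkanen, T. Sottinen and A. Yazigi, On the conditional small ball property of multivariate L\'evy-driven moving average processes, arXiv:1601.03698 (2016).
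\bibitem{RR} B. S. Rajput and J. Rosi\'nski, Spectral representations of infinitely divisible processes, \emph{Probab. Theory Related Fields} 82 (1989), 451--487.
\bibitem{Rosinski} J. Rosi\'nski, On path properties of certain infinitely divisible processes, \emph{Stochastic Process. Appl.} 33 (1989), 73--87.
\bibitem{Simon} T. Simon, Sur les petites d\'eviations d'un processus de L\'evy, \emph{Potential Anal.} 14 (2001), 155--173.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Titchmarsh} E. C. Titchmarsh, The zeros of certain integral functions, \emph{Proc. London Math. Soc.} (2) 25 (1926), 283--302.
\end{thebibliography}

\end{document}
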